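\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\mlo}{\underline m}
\newcommand{\mhi}{\overline m}

\begin{document}

\title{Thin film traveling waves and kinetic relations.\\
Uniqueness and monotonicity of undercompressive fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the undercompressive traveling waves of the fourth-order conservation law that describes a thin liquid film driven by a surface stress against gravity. For every right-hand thickness in $(0,1)$ other than the inflection point of the flux, the coefficient of normal gravity has a threshold value. Below it there is exactly one undercompressive wave, and at or above it there is none. The resulting kinetic function is smooth and strictly decreasing. Without normal gravity, it extends to a homeomorphism of $[0,1]$. These results hold for forward and reverse waves of any amplitude. They establish the kinetic relation of this model, which had been determined only numerically. The proof rests on a signed variation formula for saddle connections in a three-dimensional phase space, where both the profile and the adjoint solution may oscillate infinitely often.
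\end{abstract}

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

This paper is devoted to the undercompressive traveling waves of the thin film equation
\begin{equation}\label{pde}
\partial_t h+\partial_x f(h)=-\partial_x\big(h^3\partial_x^3h\big)+D\,\partial_x\big(h^3\partial_xh\big),
\qquad f(h)=h^2-h^3 .
\end{equation}
The unknown $h>0$ is the thickness of a liquid film that a Marangoni stress drives up an inclined plane. The fourth-order term represents surface tension, and the constant $D\ge0$ measures the component of gravity normal to the plane. The flux has one inflection point, at $h=1/3$.

Bertozzi, M\"unch, Fanton, and Cazabat \cite{BMFC} and Bertozzi, M\"unch, and Shearer \cite{BMS} discovered that \eqref{pde} generates undercompressive shocks, and used them to explain experiments on climbing films. Reverse shocks, for which the thicker film lies ahead, were observed later \cite{SBB}. In the hyperbolic theory \cite{LeFlochbook}, undercompressive shocks are selected by a monotone kinetic function, which gives the state on one side in terms of the state on the other. To derive such a function from \eqref{pde}, one must show that a right-hand state $h_+$ is reached by at most one undercompressive wave, and that the left-hand state $h_-$ depends monotonically on $h_+$.

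The closest rigorous result is due to Bertozzi and Shearer \cite{BS}. For $h_+<1/3$, they proved that an undercompressive wave exists when $D$ is small and that none exists when $D$ is large. Their shooting argument gives neither uniqueness nor monotonicity, and it leaves out the intermediate values of $D$. These questions have been studied numerically \cite{BMS,Munch,LM}, and Riemann solvers for \eqref{pde} take the kinetic function as an input \cite{LS,LevyShearer}. For the general problem of deriving kinetic functions from traveling waves, we refer to the survey \cite{LeFlochsurvey}. A complete theory is available for diffusive-dispersive regularizations \cite{BL}, whose profile equation is planar. The profile equation of \eqref{pde} is of third order and, to our knowledge, its kinetic relation has remained unproved.

We solve this problem for all states and all $D\ge0$. For each $h_+\in(0,1)$ with $h_+\ne1/3$, we find a threshold $D_*(h_+)>0$ such that an undercompressive wave exists if and only if $D<D_*(h_+)$. Its speed, its left-hand state, and its profile are then unique (Theorem~\ref{thm:unique}). The map $h_+\mapsto h_-$ is smooth and strictly decreasing, and we determine its domain and its range (Theorem~\ref{thm:kinetic}). For reverse waves, the existence statement appears to be new as well.

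The strategy comes from the recent work of Laforest and LeFloch \cite{LL} on the planar system $u'=v$, $v'=-\alpha v+G'(u)$. They confine the trajectories to regions of low energy, called bubbles. They show that the splitting of a saddle connection has a derivative proportional to $\int e^{\alpha y}v^2\,dy$. All connections are therefore crossed in the same direction, and this forces uniqueness. For \eqref{pde}, the corresponding derivative is the integral of an adjoint solution $\psi$ against a function of the profile. No square appears in it. When $D=0$, the function $\psi$ changes sign infinitely often near the left-hand state, and the profile oscillates infinitely often near the right-hand state. We recover a sign by two new estimates. The first shows that the oscillations of the profile stay in a bubble where the nonlinearity is increasing, so that $\psi$ is positive there. The second controls the oscillations of $\psi$ by a contraction argument with constant $1/2$.

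Several tools are classical. The energy is the Lyapunov function of \cite{BMS,BS}, which goes back to \cite{KH}. The splitting integral is that of Melnikov's method \cite{Palmer}, and integrals of this kind enter the stability analysis in \cite{BMSZ}. Order properties of third-order equations were used in \cite{McCord,Toland} to prove uniqueness of connections at fixed parameters. The squared slope as a function of the height is a standard unknown in lubrication theory; see \cite{GGO}.

The paper is organized as follows. Section~\ref{sec:2} sets up the profile equation and divides its outgoing trajectories into three types. Section~\ref{sec:3} describes the geometry of these trajectories. The signed variation formulas are proved in Section~\ref{sec:4}, and the main theorems in Section~\ref{sec:5}. Section~\ref{sec:6} contains some final remarks.

\section{Thin film flux and energy dissipation}\label{sec:2}

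\subsection{Background material}

\begin{definition}
A \textbf{traveling wave} of \eqref{pde} with speed $s$ and states $h_\pm>0$ is a positive solution $h=h(y)$, $y=x-st$, such that $h\to h_\pm$ and $h',h'',h'''\to0$ as $y\to\pm\infty$. It is \textbf{undercompressive} if $h_-\neq h_+$ and $f'(h_\pm)<s$.
\end{definition}

One integration gives
\begin{equation}\label{odeh}
h'''=Dh'+\frac{P(h)}{h^3},\qquad P(h):=s(h-h_+)-f(h)+f(h_+),
\end{equation}
together with $P(h_-)=0$. The polynomial $P$ is a monic cubic whose roots have sum $1$, and $P_h=s-f'$. It has negative slope at no more than one root, so the opposite inequalities $f'(h_\pm)>s$ cannot both hold. A wave is undercompressive exactly when $P$ has three simple positive roots and $h_\pm$ are the outer ones. We denote the middle root by $h_0$. In particular, $h_+\in(0,1)$ and $h_+\ne1/3$.

Fix such a state $h_+$. We set $\iota=1$ if $h_+<1/3$ (forward waves) and $\iota=-1$ if $h_+>1/3$ (reverse waves), and we define
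\[
u:=\iota(h-h_+),\qquad m:=|h_0-h_+|,\qquad \ell:=|h_--h_+| .
\]
From now on, $h$ stands for $h_++\iota u$, and $u$ is restricted to the interval where $h>0$. Equation \eqref{odeh} becomes
\begin{equation}\label{ode}
u'''=Du'+g(u),\qquad g(u):=\frac{u(u-m)(u-\ell)}{h^3}.
\end{equation}
The parameters satisfy
\begin{equation}\label{param}
m+\ell=2\mhi,\qquad s=f'(h_+)+m\ell,\qquad \mlo<m<\mhi,
\end{equation}
where $\mhi:=|1-3h_+|/2$ and $\mlo:=\max(0,2h_+-1)$. Thus $s$ is an increasing function of $m$, and $\partial_sg=u/h^3$. When $D>0$, we also allow the \textbf{sonic} case $m=\ell=\mhi$, in which $f'(h_-)=s$.

The eigenvalues at an equilibrium of \eqref{ode} solve $\mu^3-D\mu=g_u$. At $u=0$, and at $u=\ell$ in the nonsonic case, we have $g_u>0$. There is then one eigenvalue $\mu>\sqrt D$, and the other two have negative real part. In the sonic case, the eigenvalues at $\ell$ are $0$ and $\pm\sqrt D$.

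In both cases, the positive eigenvalue at $\ell$ is simple and dominant, and it defines a one-dimensional (strong) unstable manifold. We call its branch in $\{u<\ell\}$ the \textbf{outgoing branch} $\Gamma$. On compact intervals of $y$, it depends smoothly on $(h_+,m,D)$, including at sonic parameters \cite{HPS}. We say that $\Gamma$ is a \textbf{connection} if $(u,u',u'')\to0$ as $y\to+\infty$. On the other branch, $u-\ell$, $u'$, and $u''$ remain positive. Hence undercompressive waves are, up to translation, exactly the nonsonic connections.

\subsection{Properties of the nonlinearity}

Set $G(u):=\int_0^ug$. This function decreases on $\{u<0\}$, increases on $(0,m)$, decreases on $(m,\ell)$, and increases beyond $\ell$. It tends to $+\infty$ at the lower end of its domain. Consequently, $\min G=\min(0,G(\ell))$, and $G\ge G(\ell)$ on $\{u\ge m\}$.

\begin{lemma}\label{lem:g}
There is $u^*\in(0,m)$ such that $g_u>0$ for $u<u^*$ and
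\begin{equation}\label{ratio}
G(m)\le 9\,G(u^*)\quad\text{if }\iota=1,\qquad\qquad
G(m)\le \tfrac{27}{7}\,G(u^*)\quad\text{if }\iota=-1 .
\end{equation}
\end{lemma}

\begin{proof}
The variable $z=u/h$ increases with $u$. If $z_m\le z_\ell$ are its values at $m$ and $\ell$, then
\[
g=Cz(z_m-z)(z_\ell-z),\qquad du=\frac{h_+\,dz}{(1-\iota z)^2},
\]
with $C>0$. Let $z^*\in(0,z_m)$ be the first critical point of this cubic, and let $u^*$ be the corresponding state. Then $g_u>0$ for $u<u^*$. Moreover,
\[
\frac1{z^*}=\frac1{z_m-z^*}+\frac1{z_\ell-z^*}\le\frac2{z_m-z^*},
\]
so that $z^*\ge z_m/3$.

On $(0,z_m)$, write $g\,du=\nu(z)R(z)\,dz$, with $\nu=z$ if $\iota=1$ and $\nu=z(z_m-z)$ if $\iota=-1$. In both cases $R$ is positive and decreasing; for $\iota=1$ this uses $z_\ell<1$. Therefore
\[
\frac{G(m)}{G(u^*)}\le\int_0^{z_m}\nu\,dz\Big/\int_0^{z_m/3}\nu\,dz ,
\]
and the right-hand side equals $9$ or $27/7$, respectively.
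\end{proof}

\subsection{Properties of the energy dissipation}

Along solutions of \eqref{ode}, the energy satisfies
\begin{equation}\label{energy}
H:=G(u)-u'u'',\qquad H'=-(u'')^2-D(u')^2 .
\end{equation}
It decreases strictly on nonconstant solutions. In particular, $H<G(\ell)$ on $\Gamma$, and a connection requires the Maxwell-type condition $G(\ell)>0$.

\begin{definition}
The branch $\Gamma$ is of \textbf{type} $+$ (respectively $-$) if it contains a point where $H<\min G$ and $u'>0$ (respectively $u'<0$).
\end{definition}

After such a point, $u'u''=G-H>0$, so $u'$ keeps its sign and $|u'|$ increases. The two types therefore exclude each other, and each of them excludes a connection. Each is an open condition on the parameters.

\begin{lemma}\label{lem:tri}
The branch $\Gamma$ is of type $+$, of type $-$, or a connection. It is of type $-$ when $G(\ell)\le0$, and in particular when $m$ is close to $\mlo$.
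\end{lemma}

\begin{proof}
If $G(\ell)\le0$, then $H<\min G$ from the start, where $u'<0$. Let $m\downarrow\mlo$. If $h_+<1/2$, then $g\le0$ on $(0,\ell)$ in the limit. If $h_+\ge1/2$, then $h_-\to0$ and $G(\ell)\to-\infty$. In both cases, $G(\ell)<0$ for $m$ near $\mlo$.

Suppose now that $\Gamma$ is of neither type. Then $G(\ell)>0$ and $H\ge0$, so $u''$ is square integrable by \eqref{energy}. Thus $u'$ is bounded on bounded intervals, and the solution can end at a finite point $y_1$ only if $h\to0$. In that case $h\le C(y_1-y)$. Since $P(0)<0$, equation \eqref{odeh} then gives $h''\le-c(y_1-y)^{-2}$ near $y_1$, which is not square integrable. Hence the solution is global.

Choose $\epsilon>0$ such that $H\le G(\ell)-2\epsilon$ for large $y$. The set $J=\{G\le G(\ell)-\epsilon\}$ is a compact interval in $\{u<m\}$. For large $y$, we have $u'u''\ge\epsilon$ whenever $u\notin J$, so the solution cannot return to $J$ after leaving it. If it stayed outside $J$, then $|u'|\to\infty$, and hence $h\to+\infty$. This would give $h'''\ge P(h)/h^3\to1$, contradicting $u''\in L^2$.

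Thus $u\in J$ for large $y$. Since $u$ and $u'''-Du'$ are bounded, so are $u'$ and $u''$, by interpolation. On the limit set, $H$ is constant and hence $u''=0$. This set therefore consists of equilibria, and the only equilibrium in $J$ is $0$.
\end{proof}

\begin{lemma}\label{lem:turn}
At any zero of $u'$ on $\Gamma$, one has $u<m$. If $u\ge0$ and $u''\ge0$ there, then $\Gamma$ is of type $+$. If $u\le0$ and $u''\le0$ there, then $\Gamma$ is of type $-$.
\end{lemma}

\begin{proof}
At a zero of $u'$, we have $G(u)=H<G(\ell)$, so $u<m$. Also, $u$ and $u''$ do not both vanish there, since $\Gamma$ contains no equilibrium. In the first case, \eqref{ode} keeps $u'$ and $u''$ positive as long as $u<m$, and $u'$ cannot vanish afterwards. In the second case, \eqref{ode} keeps $u$, $u'$, and $u''$ negative. Lemma~\ref{lem:tri} gives the type in both cases.
\end{proof}

\section{Geometry of the outgoing trajectories}\label{sec:3}

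\subsection{The first monotone arc}

On the maximal initial arc of $\Gamma$ where $u'<0$, we use the notation
\[
r:=\ell-u,\qquad p:=(u')^2,\qquad q:=-g,\qquad \delta:=\ell-m,
\]
and we regard $p$ as a function of $r$ or of $u$. Then $p\sim\mu^2r^2$ and $p_r\sim2\mu^2r$ as $r\to0$, where $\mu$ is the positive eigenvalue at $\ell$. Equation \eqref{ode} reads
\begin{equation}\label{peq}
p_{rr}=2D+\frac{2q}{\sqrt p},\qquad p=p_r=0\quad\text{at }r=0 .
\end{equation}

In the nonsonic case, $q>0$ for $0<r<\delta$. Hence $p$ is convex there, and the arc reaches $u=m$ at a finite point $y_m$, where $u'<0$ and $u''<0$. In the sonic case, we set $y_m=-\infty$.

We have $(p^{3/2})_r=3u'u''=3(G-H)\ge3(G-G(\ell))$, and therefore
\begin{equation}\label{plow}
p^{3/2}\ge3\int_0^r\!\!\int_0^\rho q\,d\rho'\,d\rho,\qquad 0<r\le\delta .
\end{equation}
Suppose that $c_1\le u/h^3\le c_2$ on $[m,\ell]$, with $c_1>0$. Since $q=r(\delta-r)u/h^3$, we obtain $q\le c_2\delta r$ and $p^{3/2}\ge c_1\delta r^3/4$. It follows that
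\begin{equation}\label{pup}
p_{rr}\le2D+C(c_1,c_2)\,\delta^{2/3},\qquad 0<r\le\delta .
\end{equation}

\begin{lemma}\label{lem:crit}
Set $\bar p:=(p+m\,p_r)|_{r=\delta}+Dm^2$.
\begin{itemize}
\item[(i)] If $\bar p^{\,3/2}<2\int_0^mu\,g(u)\,du$, then $\Gamma$ is of type $+$.
\item[(ii)] In the sonic case, set $K:=\max_{[0,\ell]}u(\ell-u)/h^3$. If $D\ge2K^{2/3}$, then $\Gamma$ is of type $-$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $u'<0$ as long as $u>0$. By Lemma~\ref{lem:tri}, the first arc then covers $(0,m)$. Integrating \eqref{peq} twice from $u=m$ gives
\[
0<p(u)\le\bar p-2\int_u^m\frac{(v-u)\,g(v)}{\sqrt{p(v)}}\,dv,\qquad 0<u<m .
\]
Thus $p\le\bar p$, and letting $u\to0$ contradicts the hypothesis. Hence the first zero of $u'$ occurs where $u>0$. Since $u''\ge0$ there, Lemma~\ref{lem:turn} applies.

(ii) Here $0\le g\le Kr$ on $[0,\ell]$, and $p\sim Dr^2$ as $r\to0$. As long as $p\ge Dr^2/2$, equation \eqref{peq} gives $p_{rr}\ge2D-2K\sqrt{2/D}\ge D$. The function $p-Dr^2/2$ therefore stays positive and convex up to $u=0$. At this point $u'<0$ and $u''<0$, so $H<0=\min G$.
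\end{proof}

\subsection{Oscillations around the right-hand state}

The next lemma shows that a connection loses so much energy in its first oscillation that it never leaves the region where $g$ is increasing.

\begin{lemma}[bubble lemma]\label{lem:bubble}
Let $\Gamma$ be a connection, possibly sonic. Then $u$ decreases strictly until it reaches $0$, or for all $y$ if it never does. If $y^*$ is the first point where $u=u^*$, then $u<u^*$ for all $y>y^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:turn}, every zero of $u'$ is either a strict minimum with $u<0$ or a strict maximum with $0<u<m$. This proves the first assertion.

Suppose that the second one fails. Let $-A<0$ be the first minimum of $u$, and let $u_1$ be the following maximum. Since $H=G(u)$ at each extremum and $H$ decreases, $u_1$ is the largest of the maxima. Hence $u_1\ge u^*$.

Set $k=1$ if $\iota=1$ and $k=0$ if $\iota=-1$. On $(-A,0)$, write
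\[
\sigma=1+u/A,\qquad |g|=(1-\sigma)^k\chi(\sigma).
\]
The function $\chi$ is nonincreasing. For $k=0$, this follows from $g_u>0$. For $k=1$, it holds because $g/u=(m-u)(\ell-u)/h^3$ decreases on $\{u<m\}$. Chebyshev's integral inequality for the measure $(1-\sigma)^kd\sigma$ gives
\begin{equation}\label{cheb}
\int_{-A}^0\sigma^{-1/2}|g|\,du\ge\gamma_k\,G(-A),\qquad
\int_{-A}^0\sigma\,|g|\,du\le\frac{G(-A)}{k+2},
\end{equation}
with $\gamma_0=2$ and $\gamma_1=8/3$.

Consider first the decreasing arc. By \eqref{peq}, $p$ is convex on $[-A,0]$. Since $p(-A)=0$, we have $p\le\sigma p(0)$ and $p_u(-A)\ge0$. The energy at the crossing of $u=0$ is $\frac12\sqrt{p(0)}\,p_u(0)$, and it is less than $G(\ell)\le G(m)$. Using \eqref{peq} and \eqref{cheb}, we obtain
\begin{equation}\label{loss1}
G(m)>\tfrac12\sqrt{p(0)}\,p_u(0)\ge\int_{-A}^0|g|\sqrt{\frac{p(0)}{p}}\,du\ge\gamma_k\,G(-A).
\end{equation}

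On the increasing arc from $-A$ to $u_1$, we have $\frac{d}{du}(u')^3=3(G-H)$ and $H>G(u_1)$. Integration gives $\int_{-A}^{u_1}G\,du>(u_1+A)G(u_1)$, that is,
\[
\int_{-A}^{u_1}(u+A)\,g\,du<0 .
\]
Since $g$ is increasing on $(0,u^*)$ and positive on $(0,u_1)$, it follows from \eqref{cheb} that
\begin{equation}\label{loss2}
\Big(A+\frac{u^*}2\Big)G(u^*)\le\int_0^{u^*}(u+A)\,g\,du<\frac{A}{k+2}\,G(-A).
\end{equation}

For $\iota=-1$, the inequalities \eqref{loss1} and \eqref{loss2} give $G(m)>4G(u^*)$. This contradicts \eqref{ratio}.

For $\iota=1$, the monotonicity of $g/u$ gives $G(-A)\ge g_u(0)A^2/2$ and $G(u^*)\le g_u(0)(u^*)^2/2$. By \eqref{loss1} and \eqref{ratio},
\[
\frac{A^2}{(u^*)^2}\le\frac{G(-A)}{G(u^*)}<\frac38\cdot9<4 .
\]
Thus $u^*/2>A/4$. Now \eqref{loss1} and \eqref{loss2} give $G(m)>\frac83\cdot3\cdot\frac54\,G(u^*)=10\,G(u^*)$, which again contradicts \eqref{ratio}.
\end{proof}

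\section{Waves as a function of the parameters}\label{sec:4}

Throughout this section, $\Gamma$ is a connection.

\subsection{The adjoint solution}

The profile converges exponentially at both ends. The standard theory of asymptotically constant linear equations \cite[Chapter 3]{CL} therefore applies to the adjoint equation
\begin{equation}\label{adj}
\psi'''-D\psi'+g_u(u)\,\psi=0 .
\end{equation}
Let $\mu$ be the positive eigenvalue at $u=0$. We denote by $\psi$ the solution such that $e^{\mu y}(\psi,\psi',\psi'')\to(1,-\mu,\mu^2)$ as $y\to+\infty$. For any function $\xi$, we have
\begin{equation}\label{B}
B[\xi]:=\psi\xi''-\psi'\xi'+(\psi''-D\psi)\xi,\qquad
B[\xi]'=\psi\,\big(\xi'''-D\xi'-g_u\xi\big).
\end{equation}
In particular, $B[u']$ is constant, and it vanishes at $+\infty$. Hence $\psi''u'-\psi'u''+g\psi=0$. On the first monotone arc, this identity becomes
\begin{equation}\label{L}
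L\psi=0,\qquad L:=\partial_r^2+\frac{q}{p^{3/2}} .
\end{equation}

\begin{lemma}\label{lem:psi}
One has $\psi>0$ and $\psi'<0$ for all $y\ge y_m$, hence on $\RR$ in the sonic case. As $y\to-\infty$, the functions $\psi,\psi',\psi''$ decay exponentially in the nonsonic case and remain bounded in the sonic case.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:g} and~\ref{lem:bubble}, $g_u\ge0$ on $[y^*,\infty)$. On this interval, \eqref{adj} gives $\psi'''\le0$ as long as $\psi>0$ and $\psi'<0$. The inequalities $\psi>0$, $\psi'<0$, $\psi''>0$ therefore propagate backward from $+\infty$ to $y^*$.

For $u^*<u<m$ on the first arc, \eqref{L} reads $\psi_{uu}=g\psi/p^{3/2}$ with $g>0$. Since $\psi>0$ and $\psi_u=\psi'/u'>0$ at $u^*$, both inequalities persist up to $u=m$.

At $-\infty$, equation \eqref{adj} has exactly one growing mode. Its exponent is the opposite of that of $u'$, and its pairing \eqref{B} with $u'$ has a nonzero limit. Since $B[u']=0$, this mode is absent from $\psi$. The remaining modes decay, except for one bounded mode in the sonic case.
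\end{proof}

Consider a smooth family of parameters, indexed by a scalar or a vector $\tau$, which gives the connection $\Gamma$ at $\tau=0$. We allow an increasing affine change of the unknown that depends smoothly on $\tau$ and is the identity at $\tau=0$. We write the resulting equations as $u'''=D_\tau u'+g_\tau(u)$. If $\Gamma$ is sonic, we assume that the whole family is sonic and that its left-hand equilibrium does not move. The following is the three-dimensional form of the extension lemma in \cite{LL}.

\begin{lemma}[extension lemma]\label{lem:ext}
There is a smooth function $\Delta(\tau)$ near $\tau=0$ with the following properties. The outgoing branch is a connection if $\Delta=0$, and its type is the sign of $\Delta$ otherwise. Moreover,
\begin{equation}\label{melnikov}
\partial_\tau\Delta(0)=\int_\RR\psi F\,dy,\qquad
F:=\partial_\tau\big(D_\tau u'+g_\tau(u)\big)\big|_{\tau=0},
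\end{equation}
where $u$ and $u'$ are held fixed in the differentiation.
\end{lemma}

\begin{proof}
Near the right-hand equilibrium, choose coordinates depending smoothly on $\tau$ in which the local stable and unstable manifolds are flat. Let $\zeta$ be the unstable coordinate, oriented in the direction of increasing $u$. Fix a large $Y$, and let $\Delta(\tau)$ be the value of $\zeta$ on the outgoing branch at $y=Y$.

If $\Delta=0$, this branch is a connection. If $\Delta$ is small and nonzero, then $\zeta$ keeps its sign and grows exponentially, while the stable coordinates decay exponentially. As $\tau\to0$, the exit point from a fixed small neighborhood therefore tends to a point of the unstable branch on the side of $\Delta$. At that point, $H<0=\min G$ and $u'$ has the sign of $\Delta$. This identifies the type.

Let $\xi^u$ be the $\tau$-derivative of the outgoing branch. Let $\xi^s$ be the $\tau$-derivative of a family of solutions in the stable manifold that coincides with $\Gamma$ at $\tau=0$. Both solve $\xi'''-D\xi'-g_u\xi=F$. The function $\xi^s$ is bounded at $+\infty$, together with its derivatives. The function $\xi^u$ and its derivatives are bounded at $-\infty$, and they decay exponentially in the sonic case. By \eqref{B} and Lemma~\ref{lem:psi},
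\[
B[\xi^u](Y)=\int_{-\infty}^Y\psi F\,dy,\qquad B[\xi^s](Y)=-\int_Y^\infty\psi F\,dy .
\]
At $y=Y$, the linear form $B$ annihilates the tangent plane of the stable manifold. For large $Y$ it is positive on the unstable eigenvector $(1,\mu,\mu^2)$, since $3\mu^2>D$. Thus $d\zeta$ is a positive multiple of $B$, and $\partial_\tau\Delta(0)$ is the same multiple of $B[\xi^u-\xi^s](Y)$. Rescaling $\Delta$ gives \eqref{melnikov}.
\end{proof}

\subsection{Signed variation formulas}

We first treat the part of a nonsonic connection on which $\psi$ may change sign. For a bounded function $F$ of $r\in(0,\delta)$, we set
\[
\mathcal A[F]:=\int_{-\infty}^{y_m}\psi F\,dy=\int_0^\delta\frac{\psi F}{\sqrt p}\,dr .
\]

\begin{lemma}[monotonicity lemma]\label{lem:mono}
Let $\Gamma$ be a nonsonic connection.
\begin{itemize}
\item[(i)] If $\omega$ is continuous, positive, and nondecreasing on $[0,\delta)$, and $\omega q$ is bounded, then $\mathcal A[\omega q]>0$.
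\item[(ii)] One has $\mathcal A[q_r]>0$.
\item[(iii)] If $\iota=-1$, then $\mathcal A[hq_r+2q]>0$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case, we find a function $\phi$ such that
\begin{equation}\label{phi}
L\phi=\frac{2F}{\sqrt p},\qquad \phi=O(r)\ \text{ and }\ \phi_r=O(1)\ \text{ as }r\to0,\qquad
\phi(\delta)>0,\quad\phi_r(\delta)\ge0 .
\end{equation}
This is enough. Indeed, $\psi$ and $r\psi_r=r\psi'/\sqrt p$ tend to zero as $r\to0$. Green's formula, \eqref{L}, and Lemma~\ref{lem:psi} then give
\[
2\mathcal A[F]=(\psi\phi_r-\psi_r\phi)(\delta)>0 .
\]

We use the operator
\[
(\mathcal K\phi)(r):=\int_0^r\!\!\int_0^\rho\frac{q\,\phi}{p^{3/2}}\,d\rho'\,d\rho .
\]
It preserves positivity, and $\mathcal Kp\le p/2$ by \eqref{peq}. Hence its norm is at most $1/2$ on the space of continuous functions on $(0,\delta]$ with finite norm $\sup|\phi|/p$.

(i) Let $\phi_0$ be the double integral of $2\omega q/\sqrt p$ from $r=0$. It belongs to the space above. Since $\omega$ is nondecreasing, \eqref{peq} gives $\phi_0\le\omega p$. If $0\le\phi\le\phi_0$, then
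\[
\frac{\omega q}{\sqrt p}\le(\phi_0-\mathcal K\phi)_{rr}\le\frac{2\omega q}{\sqrt p}.
\]
Thus the contraction $\phi\mapsto\phi_0-\mathcal K\phi$ preserves the set $\{0\le\phi\le\phi_0\}$. Its fixed point is strictly convex and satisfies \eqref{phi}.

(ii) Differentiating \eqref{peq} gives $Lp_r=2q_r/\sqrt p$. We take $\phi=p_r$, for which $\phi_r(\delta)=2D\ge0$.

(iii) Here $h=h_-+r$, so that
\[
L(hp_r)=\frac{2(hq_r+2q)}{\sqrt p}+4D .
\]
The function $q/r=u(u-m)/h^3$ decreases with $r$. Hence \eqref{plow} gives $qr^2\le2p^{3/2}$. The contraction $\phi\mapsto2Dr^2-\mathcal K\phi$ therefore preserves the set $\{0\le\phi\le2Dr^2\}$. Its fixed point $\phi_1$ solves $L\phi_1=4D$ and satisfies $0\le(\phi_1)_r\le4Dr$.

We take $\phi=hp_r-\phi_1$. We have $h>r$, $p_r>0$, $p_r\ge2Dr$, and $p_{rr}\ge2D$. It follows that $\phi>0$ and $\phi_r=p_r+hp_{rr}-(\phi_1)_r\ge0$.
\end{proof}

The next lemma treats the remaining part of the connection, on which $u$ may change sign.

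\begin{lemma}\label{lem:tail}
For every connection, possibly sonic,
\[
\int_{y_m}^\infty\psi u'\,dy<0,\qquad \int_{y_m}^\infty\psi\,g(u)\,dy>0 .
\]
\end{lemma}

\begin{proof}
Integration by parts shows that the first integral equals $\int_{y_m}^\infty\psi'(m-u)\,dy$. It is negative by Lemmas~\ref{lem:bubble} and~\ref{lem:psi}.

For $\xi=yu'$, we have $\xi'''-D\xi'-g_u\xi=3g+2Du'$. Since $B[u']=0$, we also have $B[\xi]=2\psi u''-\psi'u'$. Hence \eqref{B} gives
\[
\int_{y_m}^\infty\psi\,(3g+2Du')\,dy=(\psi'u'-2\psi u'')(y_m).
\]
The right-hand side is positive in the nonsonic case, because $\psi>0$ and $\psi',u',u''<0$ at $y_m$. It vanishes in the sonic case, where $D>0$. The second inequality now follows from the first.
\end{proof}

\begin{proposition}[signed variation formula]\label{prop:sign}
Every nonsonic connection satisfies
\[
I_+:=\int_\RR\psi\,\frac{u}{h^3}\,dy>0,\qquad\qquad
I_-:=\int_\RR\psi\,\frac{\ell-u}{h^3}\,dy>0 .
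\]
\end{proposition}

\begin{proof}
We split both integrals at $y_m$, and recall that $q=u(u-m)r/h^3$. The integrand of $I_-$ is positive for $y\ge y_m$. For $y<y_m$, we have $(\ell-u)/h^3=\omega q$ with $\omega=1/(u(u-m))$, which increases with $r$. Lemma~\ref{lem:mono}(i) gives $I_->0$.

We turn to $I_+$. For $y\ge y_m$, we use the identity
\[
m\ell\,\frac u{h^3}=g(u)+\frac{u^2(m+\ell-u)}{h^3}.
\]
The last term is nonnegative, so Lemma~\ref{lem:tail} shows that this part of $I_+$ is positive.

For $y<y_m$, we start from
\[
\delta\,\frac u{h^3}=q\Big(\frac1r+\frac1{u-m}\Big),\qquad
q_r=q\Big(\frac1r-\frac1u-\frac1{u-m}+\frac{3\iota}h\Big).
\]
If $\iota=1$, then $h=h_++u=h_0+(u-m)$, and these identities give
\[
\delta\,\frac u{h^3}=q_r+\omega q,\qquad \omega=\frac{h_+}{hu}+\frac{2h_0}{h(u-m)} .
\]
If $\iota=-1$, then $h=h_-+r$, and they give
\[
h_-\delta\,\frac u{h^3}=(hq_r+2q)+\omega q,\qquad \omega=\frac hu+\frac{h+h_-}{u-m}.
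\]
In both cases, $\omega$ is positive and increases with $r$, and $\omega q$ is bounded. Lemma~\ref{lem:mono} yields $\mathcal A[u/h^3]>0$.
\end{proof}

\section{Construction of the kinetic function}\label{sec:5}

We can now state the main results. For $h_+\in(0,1)\setminus\{1/3\}$, with $h=h_++\iota u$ as before, set
\[
\underline D(h_+):=\frac1{\mhi^{\,2}}\Big(2\int_0^{\mhi}\frac{u^2(\mhi-u)^2}{h^3}\,du\Big)^{2/3},\qquad
\overline D(h_+):=2\max_{0\le u\le\mhi}\Big(\frac{u(\mhi-u)}{h^3}\Big)^{2/3}.
\]

\begin{theorem}\label{thm:unique}
For every $h_+\in(0,1)\setminus\{1/3\}$, there is a threshold $D_*(h_+)\in[\underline D,\overline D]$ with the following properties.
\begin{enumerate}
\item If $0\le D<D_*(h_+)$, then \eqref{pde} has exactly one undercompressive wave with right-hand state $h_+$. That is, its speed and left-hand state are unique, and its profile is unique up to translation.
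\item If $D\ge D_*(h_+)$, there is no such wave.
\item The function $D_*$ is smooth. It decreases strictly from $+\infty$ to $0$ on $(0,1/3)$, and increases strictly from $0$ to $+\infty$ on $(1/3,1)$.
\end{enumerate}
No undercompressive wave has right-hand state $h_+=1/3$ or $h_+\ge1$.
\end{theorem}

\begin{proof}
The last assertion was noted in Section~\ref{sec:2}. Fix $h_+$.

We first prove uniqueness, by the continuation argument of \cite{LL}. Fix $D\ge0$ and let $m$ vary in $(\mlo,\mhi)$. Since $\partial_sg=u/h^3$, Lemma~\ref{lem:ext} and Proposition~\ref{prop:sign} give $\partial_s\Delta=I_+>0$ at every connection. Each connection is therefore isolated, with type $-$ immediately below it and type $+$ immediately above it. By Lemma~\ref{lem:tri} and the openness of the types, the set of connections is closed, and the type is constant on every interval free of connections. Between two consecutive connections, the type would have to be both $+$ and $-$. Hence there is at most one connection.

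The type is $-$ near $\mlo$, so only two cases occur:
\begin{itemize}
\item[(a)] there is a connection at some $m_*$, and the type is $-$ on $(\mlo,m_*)$ and $+$ on $(m_*,\mhi)$;
\item[(b)] the type is $-$ on all of $(\mlo,\mhi)$.
\end{itemize}

To decide between them, we let $D>0$ vary with $m=\mhi$. Here $\bar p=D\mhi^{\,2}$. By Lemma~\ref{lem:crit}, the type is $+$ for $D<\underline D$ and $-$ for $D\ge\overline D$. At every sonic connection, Lemmas~\ref{lem:ext} and~\ref{lem:tail} give
\begin{equation}\label{dD}
\partial_D\Delta=\int_\RR\psi u'\,dy<0 .
\end{equation}
The same continuation argument yields exactly one sonic connection, at a value $D_*\in[\underline D,\overline D]$. The type is $+$ for smaller $D$ and $-$ for larger $D$.

If $0<D<D_*$, the type is $+$ for $m$ near $\mhi$ by openness, so we are in case (a). If $D=0$, then \eqref{pup} shows that $\bar p\to0$ as $m\uparrow\mhi$, and Lemma~\ref{lem:crit}(i) again gives case (a). If $D>D_*$, the type is $-$ near $\mhi$, so we are in case (b). Finally, case (a) at $D=D_*$ would provide a nonsonic parameter of type $+$. This type would persist for slightly larger $D$, which is impossible. This proves assertions 1 and 2.

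The function $D_*$ is smooth by \eqref{dD} and the implicit function theorem. To differentiate it, we use the unknown $v=h/h_-$, which fixes the left-hand equilibrium. We also use the parameter $\beta=h_+/h_-=2h_+/(1-h_+)$, which increases with $h_+$. In the sonic case $1/h_-=2+\beta$, and \eqref{odeh} becomes
\[
v'''=Dv'+(2+\beta)\Big(1-\frac\beta v\Big)\Big(1-\frac1v\Big)^2 .
\]
For the variation of $\beta$, the function in \eqref{melnikov} is
\[
F=\iota h_-\Big(1-\frac1v\Big)^2\Big(1-\frac{2+2\beta}v\Big)
=h_-\,g(u)-\frac{\iota}{v}\Big(1-\frac1v\Big)^2 .
\]
Recall that $\psi>0$ on $\RR$. If $\iota=1$, then $v<1$, and the first expression gives $\int\psi F\,dy<0$. If $\iota=-1$, the second expression and Lemma~\ref{lem:tail} give $\int\psi F\,dy>0$. By \eqref{dD}, the derivative $dD_*/d\beta$ has the sign of this integral.

It remains to find the limits of $D_*$. As $h_+\to1/3$, we have $\mhi\to0$, and so $\overline D\to0$. As $h_+\to0$ or $h_+\to1$, the smaller of the two sonic states tends to $0$. The integral in $\underline D$ then diverges logarithmically, so $\underline D\to\infty$.
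\end{proof}

For $D>0$, let $a_D<1/3<b_D$ be the two solutions of $D_*(h_+)=D$, and set $a_0=b_0=1/3$. Theorem~\ref{thm:unique} defines the \textbf{kinetic function}
\[
\varphi^\flat_D:(0,a_D)\cup(b_D,1)\longrightarrow(0,1),\qquad h_+\longmapsto h_- .
\]

\begin{theorem}\label{thm:kinetic}
For every $D\ge0$, the kinetic function has the following properties.
\begin{enumerate}
\item It is smooth, and
\begin{equation}\label{deriv}
\frac{d\varphi^\flat_D}{dh_+}=-\frac{I_-}{I_+}\,\frac{s-f'(h_+)}{s-f'(h_-)}<0 .
\end{equation}
The speed $s$ increases strictly on $(0,a_D)$ and decreases strictly on $(b_D,1)$.
\item It maps $(0,a_D)$ onto $\big(\frac{1-a_D}2,1\big)$, and $(b_D,1)$ onto $\big(0,\frac{1-b_D}2\big)$. In particular, each left-hand state belongs to at most one undercompressive wave, and $\varphi^\flat_0$ extends to a decreasing homeomorphism of $[0,1]$ that fixes $1/3$.
\item Whenever $\varphi^\flat_D\circ\varphi^\flat_D(h_+)$ is defined, it lies strictly between $h_+$ and $1/3$.
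\end{enumerate}
\end{theorem}

\begin{proof}
Smoothness follows from uniqueness, the inequality $\partial_s\Delta>0$, and the implicit function theorem. Let a dot denote differentiation with respect to $h_+$ along the curve of connections, at fixed $h$. The polynomial $\dot P$ is affine, with slope $\dot s$. Differentiating $P(h_\pm)=0$ gives $\dot P(h_\pm)=-(s-f'(h_\pm))\dot h_\pm$. We apply Lemma~\ref{lem:ext} with the unknown $\iota h$, shifted by a constant. Since $\Delta$ vanishes along the curve, we obtain
\[
0=\ell\int_\RR\psi\,\frac{\dot P(h)}{h^3}\,dy=I_-\dot P(h_+)+I_+\dot P(h_-).
\]
With Proposition~\ref{prop:sign}, this proves \eqref{deriv}. It also shows that $\dot P(h_+)<0<\dot P(h_-)$, so $\dot s$ has the sign of $h_--h_+$.

For assertion 2, we compute the limits at the four endpoints. As $h_+\to1$, we have $h_-<1-h_+\to0$.

Next, fix $m\in(0,1/2)$ and let $h_+\to0$. The quantity $\bar p$ remains bounded by \eqref{pup}, while
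\[
\int_0^mu\,g\,du=\int_0^m\frac{u^2(m-u)(\ell-u)}{(u+h_+)^3}\,du\longrightarrow\infty .
\]
By Lemma~\ref{lem:crit}(i), the type is eventually $+$, so that $m_*<m$. Thus $m_*\to0$, and $h_-=1-2h_+-m_*\to1$.

Suppose that $D>0$. At $h_+=a_D$ or $b_D$, every $m\in(\mlo,\mhi)$ is of type $-$. By openness, each such $m$ is of type $-$, and hence smaller than $m_*$, for nearby $h_+$ in the domain of $\varphi_D^\flat$. Therefore $m_*-\mhi\to0$, and $h_-$ tends to the sonic value $(1-h_+)/2$. If $D=0$, the required limit follows from $\ell<2\mhi\to0$.

For assertion 3, note that $G(\ell)=\int_{h_+}^{h_-}P(h)h^{-3}\,dh$ is positive on a connection and changes sign when the two states are exchanged. Take $\varphi^\flat_D(h_+)$ as the new right-hand state. The chord that returns to $h_+$ then has $G(\ell)<0$, so it is of type $-$. The connection thus has a larger value of $m$ and a smaller value of $\ell$. Its left-hand state is therefore on the same side of $1/3$ as $h_+$, and closer to $1/3$.
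\end{proof}

\section{Concluding remarks}\label{sec:6}

Theorems~\ref{thm:unique} and~\ref{thm:kinetic} give, for the thin film equation, the analogue of the structure known for diffusive-dispersive regularizations with one inflection point \cite{BL}. There is a single monotone kinetic function, and its domain ends at sonic shocks determined by a threshold. This is the input required by the Riemann solvers in \cite{LS,LevyShearer}. The bubble lemma also describes the shape of the waves. Each profile is monotone until it reaches $h_+$, and it never returns to the middle state $h_0$. In particular, a forward wave has no capillary ridge.

We have not treated the compressive waves, whose multiplicity was studied numerically in \cite{BMS,Munch}, nor the dependence of $\varphi^\flat_D$ on $D$. We also make no claim about stability under the evolution \eqref{pde}. The inequality $I_+>0$ shows that every undercompressive connection is transversal with respect to the speed. Whether the linearized operator has unstable eigenvalues, a question examined in \cite{BMSZ}, requires further analysis.

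\end{document}
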